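\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Moduli parts of basic slc-trivial fibrations]
{Adjoint abundance of the moduli part of a basic slc-trivial fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N30; Secondary 14D07, 14E30}
\keywords{canonical bundle formula, moduli b-divisor, variation of Hodge
structure, quasi-log canonical pair, abundance}

\DeclareMathOperator{\Nqklt}{Nqklt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
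\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fujino proved that the moduli part of a basic slc-trivial fibration is
b-potentially nef. With no extra hypothesis, we prove that it is
$\Q$-linearly equivalent to the pull-back of a divisor $N$ on a projective
variety $Z$ with canonical singularities such that $N+\eps K_Z$ is ample for
all small $\eps>0$. The same holds on every subvariety of a suitable model of
the base. The perturbation cannot be removed, since $N$ need not be
semi-ample. As an application, the existence of good minimal models for klt
pairs implies that a nef quasi-log canonical class is log abundant, and that
it is semi-ample when there are no qlc centers. We also construct a quasi-log
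canonical surface whose class is nef and big but not semi-ample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Following Fujino \cite[Definition 4.1]{Fn1}, we call $f\colon(X,B)\to Y$ a
\emph{basic slc-trivial fibration} when $(X,B)$ is a simple normal crossing
pair, $f$ is projective and surjective, and:
\begin{itemize}
\item[(1)] the variety $Y$ is normal and irreducible;
\item[(2)] all strata of $X$ dominate $Y$, and $f_*\cO_X\simeq\cO_Y$;
\item[(3)] $B$ is a $\Q$-divisor whose horizontal coefficients are at most one;
\item[(4)] $K_X+B\sim_\Q f^*D$ for a $\Q$-Cartier $\Q$-divisor $D$ on $Y$;
\item[(5)] $f_*\cO_X(\lceil-(B^{<1})\rceil)$ has rank one.
\end{itemize}
The variety $X$ may be reducible, and $B$ need not be effective on the generic
fiber. Log canonical thresholds define the discriminant $\Q$-b-divisor
$\mathbf B$, and the equality $\overline D=\mathbf K+\mathbf B+\mathbf M$
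defines the moduli $\Q$-b-divisor $\mathbf M$ (see \cite[4.5]{Fn1}). By
\cite[Theorem 1.2]{Fn1}, $\mathbf M$ descends to a birational model of $Y$ and
is potentially nef there. Our aim is to replace nefness by the following
stronger property.

\begin{defn}[Adjointly abundant divisors]\label{def-aa}
A $\Q$-Cartier $\Q$-divisor $L$ on a normal projective variety $S$ is
\emph{adjointly abundant} if there are a birational morphism $p\colon S'\to S$
from a smooth projective variety, a contraction $g\colon S'\to Z$ onto a
projective variety with canonical singularities, and a nef $\Q$-Cartier
$\Q$-divisor $N$ on $Z$ such that
\begin{itemize}
\item[(a)] $p^*L\sim_\Q g^*N$,
\item[(b)] $N\cdot C>0$ for every curve $C$ through a very general point of
$Z$, and
\item[(c)] $N+\eps K_Z$ is ample for every sufficiently small rational number
$\eps>0$.
\end{itemize}
\end{defn}

By \cite[Proposition 2.1]{Ka1} and Lemma \ref{lem-model} below,
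$$
\text{nef and abundant}\ \Longrightarrow\ \text{adjointly abundant}
\ \Longrightarrow\ \text{nef}.
$$
A numerically trivial divisor which is not torsion is nef but not adjointly
abundant. So is the anticanonical divisor of the blow-up of $\mathbb P^2$ at
nine very general points. Here is our main result.

\begin{thm}[Main Theorem]\label{thm-main}
Let $\mathbf M$ be the moduli $\Q$-b-divisor of a basic slc-trivial fibration
$f\colon(X,B)\to Y$. Then there are a proper birational morphism $Y'\to Y$, a
smooth projective completion $\overline Y$ of $Y'$, and a $\Q$-divisor $M$ on
$\overline Y$ with $\mathbf M=\overline{\mathbf M_{Y'}}$ and
$M|_{Y'}=\mathbf M_{Y'}$, such that
\begin{itemize}
\item[(i)] $M$ is adjointly abundant, and more generally
\item[(ii)] $\varphi^*M$ is adjointly abundant for every morphism
$\varphi\colon S\to\overline Y$ from a normal projective variety.
\end{itemize}
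\end{thm}

In the notation of Definition \ref{def-aa}, part (i) gives that
\begin{equation}\label{eq-eps}
p^*M+\eps\,g^*K_Z\quad\text{is semi-ample for all rational $0<\eps\ll1$.}
\end{equation}
The b-semi-ampleness conjecture \cite[Conjecture 1.4]{Fn1} is the assertion
\eqref{eq-eps} for $\eps=0$. Theorem \ref{thm-ex} shows that this value of
$\eps$ has to be excluded.

\medskip

Let us compare Theorem \ref{thm-main} with earlier results. Suppose that $X$
is irreducible and that the generic fiber is crepant to a log canonical pair
with \emph{effective} boundary. Then $\mathbf M$ is b-nef and abundant by
Ambro \cite{A2} and Fujino--Gongyo \cite{FG}. It is even b-semi-ample, by
Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT}; see \cite{HLS} for another
proof. Without effectivity, nefness is proved in \cite{A1,FG,Fn1}, and for
real coefficients in \cite{FH}. Beyond nefness, Fujino--Fujisawa--Liu
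\cite{FFL} showed that $M\equiv0$ implies $M\sim_\Q0$, so that $M$ is
semi-ample when $Y$ is a curve. Their theorem is the case $\dim Z=0$ of (i).
Part (ii) extends it to the normalization of every subvariety of
$\overline Y$.

\medskip

Semi-ampleness of $\mathbf M$ is usually wanted in order to absorb the moduli
part into a boundary. In the klt case Theorem \ref{thm-main} achieves this
after a rescaling. Unlike in \cite[Corollary 1.10]{Fn1}, no ample divisor is
added. For quasi-log canonical (qlc) pairs and $\Q$-structures we use
\cite[Definition 10.2]{Fn1}.

\begin{thm}\label{thm-klt}
Let $[X,\omega]$ be a qlc pair with a $\Q$-structure such that $X$ is a normal
projective variety, $\Nqklt(X,\omega)=\emptyset$, and $\kappa(X,\omega)\ge0$.
Then for every sufficiently small rational $\eps>0$ there is a klt pair
$(X,\Delta)$ with $K_X+\Delta\sim_\Q(1+\eps)\omega$.
\end{thm}

Let $(\mathrm{GM}_n)$ be the following statement: every projective klt
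$\Q$-pair $(X,\Delta)$ with $\dim X\le n$ and $K_X+\Delta$ pseudo-effective
has a good minimal model. It is a theorem for $n\le3$ (see \cite{KMM}).
Non-vanishing and log abundance in all dimensions are announced in \cite{O1}.
We do not use that preprint, and keep $(\mathrm{GM}_n)$ as a hypothesis in the
next theorem only.

\begin{thm}[Abundance for qlc pairs]\label{thm-ab}
Assume $(\mathrm{GM}_n)$. Let $[X,\omega]$ be a projective, possibly
reducible, qlc pair with a $\Q$-structure such that $\dim X\le n$ and $\omega$
is nef.
\begin{itemize}
\item[(i)] The pull-back of $\omega$ to the normalization of every qlc stratum
is abundant.
\item[(ii)] If $X$ is normal and irreducible and $\Nqklt(X,\omega)=\emptyset$,
then $\omega$ is semi-ample.
\end{itemize}
\end{thm}

Neither Theorem \ref{thm-main} nor Theorem \ref{thm-ab} (i) can be
strengthened to semi-ampleness.

\begin{thm}\label{thm-ex}
There is a basic slc-trivial fibration $f\colon(X,B)\to S$ from a smooth
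projective variety onto a smooth projective surface, with
$\mathbf M=\overline{M_S}$, such that
\begin{itemize}
\item[(i)] $\kappa(S,M_S)=-\infty$, and
\item[(ii)] $f$ makes $[S,\omega]$, where $\omega=K_S+B_S+M_S$, a qlc pair
with a $\Q$-structure for which $\omega$ is nef and big but not semi-ample.
In particular, the section ring of $\omega$ is not finitely generated.
\end{itemize}
\end{thm}

\begin{rem}
Semi-ampleness of nef $\omega$ on normal qlc pairs is predicted by
\cite[Conjecture 1.7]{Li}. Theorem \ref{thm-ab} reduces its klt case for qlc
pairs to $(\mathrm{GM}_n)$, and Theorem \ref{thm-ex} disproves the general
case. Theorem \ref{thm-ex} is also incompatible with Theorems 1.6 and 1.8 of
the preprint \cite{Li} as they are stated there. In our example $M_S$ is
numerically trivial, but not torsion, on a cycle of rational curves which is a
union of qlc centers.
\end{rem}

\begin{say}[Comments on the proof and on related work]
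The main point is that $K_Z+tN$ is big for $t\gg0$, where $Z$ is the base of
the nef reduction of $M$. For arbitrary nef divisors, Lazi\'c--Peternell
\cite{LP} studied such bigness when $K_Z$ is pseudo-effective, as a step
towards generalized abundance (see also \cite{O2}). Our $Z$ may be uniruled,
and then the statement fails for arbitrary nef divisors, as the blow-up of
$\mathbb P^2$ above shows.

We start from the theorem of Zuo \cite{Zu} and Brunebarbe--Cadorel \cite{BC},
which makes $K_Z+\Theta$ big for a divisor $\Theta$ along which a variation of
Hodge structure degenerates. The new ingredient is Proposition \ref{prop-key}:
the numerical dimension of $N$ drops on every divisor whose local monodromy is
not scalar. This lets us trade $\Theta$ for a large multiple of $N$. The local
functions in the proof of that proposition come from monodromy coinvariants,
like the Hodge-theoretic sections of \cite{BFMT}.

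The induction in Theorem \ref{thm-ab} follows a strategy going back to
\cite{KMM}. Abstract variations with non-semi-ample Hodge line appear in
\cite{BFMT}. For Theorem \ref{thm-ex} we realize a classical nef divisor on a
Hilbert modular surface as a moduli part, using the dihedral construction of
real multiplication (see \cite{E}).
\end{say}

Section \ref{sec2} collects tools from birational geometry. Section \ref{sec3}
introduces Hodge divisors, and Section \ref{sec4} proves that they are
adjointly abundant. In Section \ref{sec5} we show that moduli parts are Hodge
divisors, which gives Theorem \ref{thm-main}. Theorems \ref{thm-klt} and
\ref{thm-ab} are proved in Section \ref{sec6}, and Theorem \ref{thm-ex} in
Section \ref{sec7}.

\begin{conventions}
The ground field is $\C$, and all divisors have rational coefficients. Smooth
varieties, normal varieties and curves are irreducible unless we say
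otherwise. A contraction is a projective surjective morphism of normal
varieties with connected fibers. We abbreviate simple normal crossing to snc.
\end{conventions}

\section{Preliminaries}\label{sec2}

\begin{say}[Nef divisors]\label{say-nef}
We write $\nu(L)$ for the numerical dimension of a nef divisor $L$, and call
$L$ \emph{abundant} if $\kappa(L)=\nu(L)$. Both numbers are invariant under
surjective pull-back, and $\nu(L)$ equals Nakayama's $\kappa_\sigma(L)$ (see
\cite[Chapter V]{N}).

By \cite[Theorem 2.1]{B+}, a nef divisor $L$ on a normal projective variety
has a \emph{nef reduction}. This is an almost holomorphic dominant rational
map with connected fibers such that $L$ is numerically trivial on the general
fibers and positive on every non-contracted curve through a very general
point. We say that $L$ has \emph{maximal nef dimension} if it is positive on
every curve through a very general point.
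\end{say}

The next lemma is a variant of the numerical domination arguments in
\cite[Chapter V]{N}.

\begin{lem}\label{lem-dom}
Let $N$ be a nef and $A$ an ample $\Q$-divisor on a smooth projective variety
$Z$. Let $E$ be a smooth prime divisor with $\nu(N|_E)<\nu(N)$. Then $tN+A-E$
is big for $t\gg0$.
\end{lem}

\begin{proof}
Put $n=\dim Z$ and $P=tN+A$ with $t>0$ rational. Choose $H$ such that $H$ and
$H+E$ are very ample. Then $mH+jE$ is basepoint-free for $0\le j\le m$.
Restricting to $E$ repeatedly, we get for sufficiently divisible $m$
\begin{align*}
h^0(Z,mP-mE)&\ge h^0(Z,mP)-\sum_{j=0}^{m-1}h^0\bigl(E,(mP-jE)|_E\bigr)\\
&\ge h^0(Z,mP)-m\,h^0\bigl(E,m(P+H)|_E\bigr).
\end{align*}
Hence $\operatorname{vol}(P-E)\ge(tN+A)^n-n(tN+A+H)^{n-1}\cdot E$. As a
polynomial in $t$, the first term has degree $\nu(N)$ and positive leading
coefficient. The second has degree $\nu(N|_E)$.
\end{proof}

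\begin{say}[Generalized pairs]\label{say-gp}
A \emph{generalized pair} $(X,B+\mathbf L)$ consists of a normal projective
variety $X$, a $\Q$-divisor $B\ge0$, and the $\Q$-Cartier closure $\mathbf L$
of a nef $\Q$-divisor $L$ on a projective resolution $p\colon X'\to X$, such
that $D=K_X+B+\mathbf L_X$ is $\Q$-Cartier. Write $p^*D=K_{X'}+B'+L$. The pair
is \emph{generalized lc} (resp.~\emph{generalized klt}) if $(X',B')$ is sub lc
(resp.~sub klt). We use the following facts.
\begin{itemize}
\item[(G1)] For a $\Q$-factorial generalized klt pair, a $D$-MMP with scaling
of an ample divisor ends with a Mori fiber space if $D$ is not
pseudo-effective, and with a minimal model if $D$ is big
(\cite[Lemma 4.4]{BZ}).
\item[(G2)] A generalized lc pair has a crepant $\Q$-factorial birational
model $(X_1,B_1+\mathbf L)\to X$ such that $(X_1,\{B_1\}+\mathbf L)$ is
generalized klt (\cite[Lemma 4.5]{BZ}, \cite[2.13]{Bi}).
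\item[(G3)] Let the pair be generalized lc, and let $S$ be the normalization
of a component of $\lfloor B\rfloor$ with smooth strict transform
$S'\subset X'$. Then $D|_S$ is $\Q$-linearly equivalent to the adjoint divisor
of a generalized lc pair on $S$ with nef part $L|_{S'}$
(\cite[Definition 4.7, Remark 4.8]{BZ}).
\end{itemize}
\end{say}

The following two lemmas are standard.

\begin{lem}\label{lem-triv}
Let $(X,B+\mathbf L)$ be a $\Q$-factorial generalized klt pair of dimension at
most $n$. Let $P$ be a nef $\Q$-divisor with $rP$ Cartier, where
$r\in\Z_{>0}$, and let $t>2nr$. Then at every contraction of a
$(K_X+B+\mathbf L_X+tP)$-MMP, including a final Mori contraction, the
transform of $rP$ is linearly equivalent to the pull-back of a nef Cartier
divisor.
\end{lem}

\begin{proof}
Let $R$ be the first extremal ray. Take an ample $\Q$-divisor $A$ so small
that $K_X+B+\mathbf L_X+tP+A$ is negative on $R$. We can write
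$K_X+B+\mathbf L_X+A\sim_\Q K_X+\Delta$ with $(X,\Delta)$ klt, and this
divisor is negative on $R$. By \cite{Ka2}, $R$ contains a curve $C$ with
$-(K_X+\Delta)\cdot C\le2n$. Thus $tP\cdot C<2n$, which forces $P\cdot C=0$.
By the contraction theorem $rP$ descends. The step is also a step of a
$(K_X+B+\mathbf L_X)$-MMP, so the hypotheses hold again after it.
\end{proof}

\begin{lem}\label{lem-model}
Let $N_1$ be a nef $\Q$-divisor on a smooth projective variety $Z_1$ such that
$K_{Z_1}+tN_1$ is big for $t\gg0$. Then $Z_1$ is birational to a projective
variety $Z$ with canonical singularities carrying a nef $\Q$-Cartier
$\Q$-divisor $N$ such that $N+\eps K_Z$ is ample for $0<\eps\ll1$, and the
pull-backs of $N$ and $N_1$ to a common resolution are $\Q$-linearly
equivalent.
\end{lem}

\begin{proof}
Fix a large integer $t$. By (G1), a $(K_{Z_1}+tN_1)$-MMP ends with a model
$Z_2$ on which $K_{Z_2}+tN_2$ is nef and big. By Lemma \ref{lem-triv}, $N_2$
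is nef and has the same pull-back as $N_1$. Moreover the steps are steps of a
$K_{Z_1}$-MMP, so $Z_2$ is terminal.

For every rational $s>t$, the divisor $K_{Z_2}+sN_2$ is semi-ample and big by
the basepoint-free theorem. It vanishes on a curve if and only if both
$K_{Z_2}$ and $N_2$ do. So its birational contraction $c\colon Z_2\to Z$ does
not depend on $s$. Using two values of $s$, we get $K_{Z_2}=c^*K_Z$ and
$N_2\sim_\Q c^*N$. Hence $Z$ is canonical, and $K_Z+sN$ is ample for all
$s>t$.
\end{proof}

\section{Hodge divisors}\label{sec3}

A \emph{variation} means a polarizable variation of pure $\Z$-Hodge structure
$\HH$ on a smooth quasi-projective variety. A \emph{complex subvariation} is a
local subsystem of $\HH_\C$ whose fibers are graded by the Hodge
decomposition. A polarization provides a complementary complex subvariation.

\begin{say}[Results from Hodge theory]\label{say-hodge}
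Let $Y$ be a smooth projective variety, $\Sigma$ an snc divisor on $Y$, and
$\HH$ a variation on $Y\setminus\Sigma$.
\begin{itemize}
\item[(H1)] The local monodromies are quasi-unipotent, and $\HH$ extends
across those components of $\Sigma$ around which the monodromy is trivial. If
all local monodromies are unipotent, the Hodge filtration $F$ extends to a
filtration of the canonical extension by subbundles. These extensions commute
with direct sums, duals, tensor products, and pull-back by morphisms
$\rho\colon(Y',\Sigma')\to(Y,\Sigma)$ with $\rho^{-1}(\Sigma)\subset\Sigma'$
(\cite{Gr,S}).
\item[(H2)] The local system $\HH_\C$ is semisimple, the monodromy invariants
form a constant subvariation, and every rank one local subsystem of $\HH_\C$
has finite monodromy (\cite[4.2.6, 4.2.8]{D}, \cite[Section 7]{S}).
\item[(H3)] Let $E$ be a component of $\Sigma$ with unipotent local monodromy
$\exp R$, and let $W$ be the monodromy filtration of $R$, centered at $0$.
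With the limit Hodge filtration, each $\Gr^W_k\HH$ is a variation on the
complement in $E$ of the other components, and $R$ has type $(-1,-1)$. If all
local monodromies of $\HH$ are unipotent, then so are those of $\Gr_k^W\HH$.
In that case its filtered canonical extension is $\Gr^W_k$ of the restriction
to $E$ of the filtered canonical extension of $\HH$ (\cite{S,CK,Ks}; see also
\cite[Section 5]{FF}).
\item[(H4)] Let the local monodromies be unipotent. For a subbundle of $\Gr_F$
of the canonical extension, polynomials in the Chern forms of the Hodge metric
define closed currents on $Y$ which represent the same polynomials in the
Chern classes (\cite[Theorem 5.20]{Ko}, based on \cite{CKS}).
\end{itemize}
\end{say}

\begin{defn}[Hodge divisors]\label{def-hodge}
Let $Y^\circ$ be a dense Zariski open subset of a smooth projective variety
$Y$. A \emph{Hodge datum} $(\HH,\UU)$ on $Y^\circ$ is a variation $\HH$ with a
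complex subvariation $\UU$ whose smallest nonzero Hodge subbundle
$\cL=F^p(\UU\otimes\cO)$ has rank one. We call $\cL$ the \emph{Hodge line}.

A $\Q$-divisor $L$ on $Y$ is \emph{attached} to $(\HH,\UU)$ if there is a
generically finite surjection $\tau\colon Y_1\to Y$ from a smooth projective
variety such that $\tau^{-1}(Y\setminus Y^\circ)$ is an snc divisor,
$\tau^*\HH$ has unipotent local monodromies, and $\tau^*L$ is $\Q$-linearly
equivalent to the canonical extension of $\tau^*\cL$. A \emph{Hodge divisor}
is a $\Q$-divisor attached to some Hodge datum.
\end{defn}

Let $U$ be the fiber of $\UU$ at a base point. The Hodge line gives a
$\pi_1(Y^\circ)$-equivariant holomorphic map
$$
\ell\colon\widetilde{Y^\circ}\longrightarrow\mathbb P(U)
$$
from the universal cover to the space of lines in $U$. Let $U_0\subset U$ be
the span of the lines in its image. It is a subrepresentation. The image of
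$\ell$ is connected, so we have:
\begin{equation}\label{eq-scalar}
\text{an automorphism of $U$ fixing every line $\ell(x)$ is a scalar on $U_0$.}
\end{equation}

\begin{lem}\label{lem-formal}
Let $(\HH,\UU)$ be a Hodge datum on $Y^\circ\subset Y$.
\begin{itemize}
\item[(i)] If $Y\setminus Y^\circ$ is an snc divisor, an attached divisor
exists.
\item[(ii)] Any two attached divisors are $\Q$-linearly equivalent.
\item[(iii)] Let $\varphi\colon S\to Y$ be a morphism from a smooth projective
variety, and let $S^\circ\subset\varphi^{-1}(Y^\circ)$ be a nonempty Zariski
open set. If $L$ is attached to $(\HH,\UU)$, then $\varphi^*L$ is attached to
the pull-back datum on $S^\circ$. The converse holds if $\varphi$ is
generically finite and surjective, after shrinking $Y^\circ$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), take a Galois Kawamata cover $\tau\colon Y_1\to Y$ which makes the
local monodromies unipotent. The class $L_1$ of the canonical extension is
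Galois invariant, so $L=\tau_*L_1/\deg\tau$ works. For (ii), pull back to a
cover dominating the two given ones, apply (H1), and push forward. For (iii),
choose a generically finite cover of $S$ which maps to $Y_1$ over $Y$ and on
which the preimage of $S\setminus S^\circ$ is an snc divisor, and apply (H1).
The converse follows by composing covers.
\end{proof}

\begin{say}[Boundary data]\label{say-bdry}
Let $(\HH,\UU)$ be a Hodge datum on $Y\setminus\Sigma$, and let $E$ be as in
(H3). The projector onto $\UU$ and its complex conjugate are flat and preserve
$F$. Hence $\Gr^W_k\UU$ is a complex subvariation of $\Gr^W_k\HH$. There is a
unique $k$ with $F^p\Gr^W_k\UU\ne0$, and for this $k$ the pair
$(\Gr^W_k\HH,\Gr^W_k\UU)$ is a Hodge datum. We call it the \emph{boundary
datum} along $E$. If all local monodromies are unipotent and $L$ is attached
to $(\HH,\UU)$, then (H3) shows that $L|_E$ is attached to the boundary datum.
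\end{say}

\begin{lem}\label{lem-restr}
Let $L$ be a Hodge divisor on $Y$, and let $\varphi\colon S\to Y$ be any
morphism from a smooth projective variety. Then $\varphi^*L$ is a Hodge
divisor.
\end{lem}

\begin{proof}
First suppose that $Y\setminus Y^\circ$ is an snc divisor and that $S=E$ is
one of its components. Extract a root of a rational function with a simple
zero along $E$, and resolve. This replaces $E$ by a birational model, which is
harmless by Lemma \ref{lem-formal} (iii). So we may assume that the monodromy
around $E$ is unipotent, and the boundary datum along $E$ is defined. Take a
Kawamata cover making all local monodromies unipotent, and a component $E_1$
over $E$. On a dense open set, the boundary datum along $E_1$ is the pull-back
of the one along $E$. By \ref{say-bdry} and Lemma \ref{lem-formal} (iii),
$L|_E$ is a Hodge divisor.

In general we may assume that $Q=\varphi(S)$ is disjoint from $Y^\circ$. Let
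$c$ be its codimension. Blowing up $Q$ and resolving, we get a model of $Y$
with snc boundary, one of whose components $E$ is birational over $Q$ to
$Q\times\mathbb P^{c-1}$. By the first case, the pull-back of $L$ to $E$ is
attached to a datum on an open set $E^\circ$. A general point of
$\mathbb P^{c-1}$ gives a rational lift $S\dashrightarrow E$ of $\varphi$
whose image meets $E^\circ$. We resolve it and apply Lemma \ref{lem-formal}
(iii) in both directions.
\end{proof}

\begin{lem}\label{lem-rank}
A Hodge divisor $L$ is nef, and $\nu(L)$ is the maximal rank of $d\ell$.
\end{lem}

\begin{proof}
We may assume that $Y=Y_1$ in Definition \ref{def-hodge}. By Griffiths'
curvature formula \cite[Theorem 5.2]{Gr}, the Chern form $\theta$ of $\cL$ is
semipositive and its kernel is $\ker d\ell$. Let $\alpha$ be a K\"ahler form
in an ample class $A$, and put $n=\dim Y$. By (H4),
$L^j\cdot A^{n-j}=\int_{Y^\circ}\theta^j\wedge\alpha^{n-j}$. Thus a Hodge
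divisor on a curve has nonnegative degree, and $L$ is nef by Lemma
\ref{lem-restr}. The integral is positive if and only if $d\ell$ has rank at
least $j$ somewhere.
\end{proof}

\begin{lem}\label{lem-inv}
Let $L$ be attached to $(\HH,\UU)$. Let $\Lambda$ be a normal subgroup of
$\pi_1(Y^\circ)$ which acts on $U_0$ by scalars that are $m$-th roots of
unity. Then $\bigl((\HH^{\otimes m})^\Lambda,(\UU^{\otimes m})^\Lambda\bigr)$
is a Hodge datum, and $mL$ is attached to it.
\end{lem}

\begin{proof}
Since $\Lambda$ is normal, $(\HH_\C^{\otimes m})^\Lambda$ is a sum of isotypic
components. It is therefore the image of a central idempotent in the algebra
of flat endomorphisms of $\HH_\C^{\otimes m}$. By (H2) this algebra carries a
Hodge structure. The circle acts on it by algebra automorphisms, so it fixes
the finitely many central idempotents. Thus they have type $(0,0)$, and
$(\HH^{\otimes m})^\Lambda$ is a subvariation. Intersecting with
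$\UU^{\otimes m}$ gives a complex subvariation. It contains $U_0^{\otimes m}$,
so its smallest Hodge subbundle is $\cL^{\otimes m}$. The last assertion
follows from (H1).
\end{proof}

\section{Structure theorem for Hodge divisors}\label{sec4}

We begin with the key local statement.

\begin{prop}\label{prop-key}
Let $L$ be attached to a Hodge datum on $Y\setminus\Sigma$, where $\Sigma$ is
an snc divisor. Let $E$ be a component of $\Sigma$ with $\nu(L|_E)\ge\nu(L)$.
Then the local monodromy $\gamma$ around $E$ acts on $U_0$ as a scalar.
\end{prop}

\begin{proof}
Put $\nu=\nu(L)$. Take a Kawamata cover $\tau\colon Y_1\to Y$ making all local
monodromies unipotent, and a component $E_1$ over $E$. Near a general point of
$E_1$ we choose coordinates $(t,w)$ such that $E_1=(t=0)$ and
$\tau(t,w)=(t^e,w)$. Write $\gamma^e=\exp R$ and $t=\exp(2\pi\sqrt{-1}z)$.
Then
\begin{equation}\label{eq-mono}
\ell(z+1/e,w)=\gamma\,\ell(z,w).
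\end{equation}
By the nilpotent orbit theorem, $\ell(z,w)=[\exp(zR)\,a(t,w)]$, where $a$ is a
nowhere vanishing $U$-valued function which is holomorphic across $t=0$.

\setcounter{step}{0}
\begin{step}
We construct $\nu$ functions which factor through $\ell$ and are independent
on $E_1$.

Let $k$ be the index of the boundary datum along $E_1$. Then
$a(0,w)\in W_kU$, and its class spans the Hodge line of $\Gr^W_kU$. By
\ref{say-bdry} and Lemma \ref{lem-rank}, the map
$w\mapsto[a(0,w)]\in\mathbb P(\Gr^W_kU)$ has generic rank
$\nu(L|_E)\ge\nu$.

The Lefschetz decomposition $\Gr^W_kU=P_k\oplus R(\Gr^W_{k+2}U)$ is compatible
with $F$. The $F^p$ part of the second summand is
$R(F^{p+1}\Gr^W_{k+2}U)=0$. So the Hodge line lies in the primitive part
$P_k$. Since $R(U)\cap W_kU=R(W_{k+2}U)$, the space $P_k$ injects into
$U/(R(U)+W_{k-1}U)$.

Hence there are linear forms $\alpha_0,\dots,\alpha_\nu$ on $U$, vanishing on
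$R(U)$, such that the functions
$$
u_i=\frac{\alpha_i(a(t,w))}{\alpha_0(a(t,w))}\qquad(1\le i\le\nu)
$$
are holomorphic near a general point of $E_1$ and have independent
differentials on $E_1$ there. We complete $t$ and $u=(u_1,\dots,u_\nu)$ to
coordinates $(t,u,v)$ on a small polydisc around this point.
\end{step}

\begin{step}
We have $\alpha_i\circ\exp(zR)=\alpha_i$, so
$u_i=\alpha_i(\ell)/\alpha_0(\ell)$ where $t\ne0$. Thus
$\ker d\ell\subset\ker du$. Now $du$ has rank $\nu$, while $d\ell$ has rank at
most $\nu$ by Lemma \ref{lem-rank}. So the two kernels are equal. In other
words, in the coordinates $(z,u,v)$ the map $\ell$ does not depend on $z$ and
$v$. Write $\ell=\Phi(u)$ with $\Phi$ holomorphic.

With $\zeta=\exp(2\pi\sqrt{-1}/e)$, equation \eqref{eq-mono} reads
$\Phi(u(\zeta t,w))=\gamma\,\Phi(u(t,w))$. Letting $t\to0$, we find that
$\gamma$ fixes $\Phi(u(0,w))$. The map $w\mapsto u(0,w)$ is a submersion, so
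$\gamma$ fixes $\Phi(u)$ for all $u$ in a nonempty open set. Hence $\gamma$
fixes $\ell(x)$ for all $x$ in a nonempty open subset of the universal cover,
and then for all $x$ by the identity theorem. We conclude by
\eqref{eq-scalar}.\qedhere
\end{step}
\end{proof}

\begin{prop}\label{prop-big}
Let $N$ be attached to a Hodge datum on $Z\setminus\Sigma$, where $Z$ is
smooth and projective and $\Sigma$ is an snc divisor. If $N$ has maximal nef
dimension, then $K_Z+tN$ is big for $t\gg0$.
\end{prop}

\begin{proof}
Let $\Theta=E_1+\dots+E_s$ be the sum of the components $E$ of $\Sigma$ with
$\nu(N|_E)<\nu(N)$. Let $\Lambda$ be the kernel of
$\pi_1(Z\setminus\Sigma)\to\pi_1(Z\setminus\Theta)$. It is normally generated
by loops around the other components. By Proposition \ref{prop-key} these
loops act on $U_0$ by scalars, which are roots of unity by (H1). By Lemma
\ref{lem-inv}, after replacing $N$ by a multiple, we may assume that $\Lambda$
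acts trivially on $\HH$. Then $\HH$ extends to a variation on
$Z\setminus\Theta$.

We claim that its period map is immersive at some point. The fibers of the
period map are algebraic by \cite[Theorem 1.1]{BBT}. If the claim fails, a
very general point of $Z$ therefore lies on a curve $C$ along which the Hodge
filtration is flat. Lemmas \ref{lem-formal} (iii) and \ref{lem-rank} give
$N\cdot C=0$, a contradiction.

By \cite[Theorem 1.1]{BC}, if the complement of a normal crossing divisor
$\Theta$ in a compact complex manifold $Z$ carries a polarized variation whose
period map is immersive at one point, then $K_Z+\Theta$ is big. Choose an
ample $\Q$-divisor $A$ such that $K_Z+\Theta-sA$ is big. By Lemma
\ref{lem-dom},
$$
K_Z+stN=(K_Z+\Theta-sA)+\sum_{i=1}^s(tN+A-E_i)
$$
is big for $t\gg0$. As $N$ is nef, the assertion follows.
\end{proof}

\begin{thm}\label{thm-hodge}
Let $L$ be a Hodge divisor on a smooth projective variety $Y$. Then there are
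smooth projective varieties $Y'$ and $Z$, a birational morphism
$p\colon Y'\to Y$, a contraction $g\colon Y'\to Z$, and a Hodge divisor $N$ on
$Z$ of maximal nef dimension such that $p^*L\sim_\Q g^*N$ and $K_Z+tN$ is big
for $t\gg0$. In particular, $L$ is adjointly abundant.
\end{thm}

\begin{proof}
After blowing up $Y$, the nef reduction of $L$ is a contraction
$g\colon Y\to Z$ onto a smooth projective variety. We shrink $Y^\circ$ and
choose an open set $Z^\circ\subset Z$ so that $Y^\circ\to Z^\circ$ is smooth
and topologically locally trivial, and each of its fibers $G^\circ$ is dense
in a smooth connected fiber $G$ of $g$ with $L|_G\equiv0$. After further
blow-ups, $Z\setminus Z^\circ$ is an snc divisor. The image $\Lambda$ of
$\pi_1(G^\circ)$ in $\pi_1(Y^\circ)$ is the kernel of the surjection
$\pi_1(Y^\circ)\to\pi_1(Z^\circ)$.

By Lemma \ref{lem-rank} applied to $L|_G$, the map $\ell$ is constant on each
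connected component of the preimage of each $G^\circ$ in the universal cover.
The group $\Lambda$ preserves these components, so it fixes every line
$\ell(x)$. By \eqref{eq-scalar} it acts on $U_0$ through a character. This
character occurs in $\HH_\C|_{G^\circ}$, so it has finite order $m$ by (H2).

By Lemma \ref{lem-inv}, $mL$ is attached to a datum $(\HH',\UU')$ on which
$\Lambda$ acts trivially. Both local systems descend to $Z^\circ$. By (H2) the
Hodge filtration of $\HH'$ is constant along each $G^\circ$, so it descends
too. Local sections of $g$ show that the descended filtration is holomorphic
and satisfies Griffiths transversality. We obtain a Hodge datum on $Z^\circ$,
and Lemma \ref{lem-formal} gives an attached divisor $N'$ on $Z$ with
$mL\sim_\Q g^*N'$.

Every curve through a very general point of $Z$ is the image of a curve
through a very general point of $Y$. So $N'$ has maximal nef dimension, and
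$K_Z+tN'$ is big for $t\gg0$ by Proposition \ref{prop-big}. We put $N=N'/m$.
(Thus the words ``Hodge divisor $N$'' in the statement are to be read up to
this positive rational factor. Below we use only that $N$ is nef.) The last
assertion follows from Lemma \ref{lem-model}.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec5}

In \cite{Fn1} the moduli part is identified with an eigensheaf of a Hodge
bundle of a \emph{mixed} variation. We have to place it in a pure complex
subvariation of which it is the whole top piece. The compatibility of the
eigensheaves with the weight filtration was first studied in
\cite[Section 4]{FFL}.

\begin{prop}\label{prop-moduli}
Let $f\colon(X,B)\to Y$ be a basic slc-trivial fibration with $Y$ complete.
Then $\mathbf M$ descends to a Hodge divisor on a smooth projective birational
model of $Y$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
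We recall what is proved in \cite[Sections 6--9]{Fn1}. After replacing $Y$ by
a smooth projective model and $D$ by a $\Q$-linearly equivalent divisor, we
have $\mathbf M=\overline{M_Y}$ and morphisms
$$
h\colon V\overset{\mu}\longrightarrow\widetilde X\longrightarrow X
\overset f\longrightarrow Y.
$$
Here $\widetilde X\to X$ is a cyclic cover with group $\Z/b\Z$. The pull-back
$\widetilde T$ of $(B^h)^{=1}$ is a reduced Cartier divisor, and
$(\widetilde X,\widetilde T)$ is semi-log canonical. The morphism $\mu$ is a
partial resolution by an snc pair $(V,T)$, with $\mu(T)\subset\widetilde T$
and $\mu_*\omega_V(T)=\omega_{\widetilde X}(\widetilde T)$. So $\Z/b\Z$ acts
on $h_*\omega_{V/Y}(T)$. All strata of $(V,T)$ dominate $Y$ and are smooth
over the complement of an snc divisor $\Sigma$.

Put $d=\dim X-\dim Y$. The groups $H^d(V_y,T_y;\Z)$ form a graded polarizable
admissible variation of mixed Hodge structure $\VV$ on $Y\setminus\Sigma$,
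with $\Gr^0_F\VV_y=H^d(V_y,\cO(-T_y))$.

By \cite[Lemma 7.3]{Fn1} there is a finite cover $\tau\colon Y_1\to Y$, with
$Y_1$ smooth and $\tau^{-1}(\Sigma)$ snc, for which $\tau^*\VV$ has unipotent
local monodromies and the induced family $h_1\colon(V_1,T_1)\to Y_1$ has the
following two properties.
\begin{itemize}
\item The dual $\cE$ of $h_{1*}\omega_{V_1/Y_1}(T_1)$ is $\Gr^0_F$ of the
canonical extension of $\tau^*\VV$ (\cite[Theorem 7.1]{FF},
\cite[Theorem 3.1]{Fn1}).
\item In the eigensheaf decomposition $\cE=\bigoplus_\chi\cE^\chi$, one
summand $\cE^{\chi_0}$ is $\cO_{Y_1}(-\tau^*M_Y)$
(\cite[Proposition 6.3 (iv), Lemma 4.10]{Fn1}).
\end{itemize}
\end{step}

\begin{step}
On a dense Zariski open set $Y^\circ\subset Y\setminus\Sigma$, the groups
$H^d(\widetilde X_y,\widetilde T_y;\C)$ form a local system with an action of
$\Z/b\Z$. Let $\VV^\chi\subset\VV_\C|_{Y^\circ}$ be the image under $\mu^*$ of
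its $\chi$-eigensystem. For general $y$ consider the commutative square
$$
\begin{array}{ccc}
H^d(\widetilde X_y,\widetilde T_y;\C)&\longrightarrow&H^d(V_y,T_y;\C)\\
\big\downarrow&&\big\downarrow\\
H^d(\widetilde X_y,\cO(-\widetilde T_y))&\longrightarrow&H^d(V_y,\cO(-T_y)).
\end{array}
$$
The bottom arrow is an isomorphism, being Serre dual to the one induced by
$\mu_*\omega_V(T)=\omega_{\widetilde X}(\widetilde T)$. The left arrow is
equivariant. It is also surjective: $\widetilde X_y$ and $\widetilde T_y$ are
unions of slc strata, hence Du Bois by \cite{FL}, and for a proper Du Bois
pair this arrow is the projection onto $\Gr^0_F$ (see \cite{Kv}). Therefore
$\VV^\chi_y$ maps onto the $\chi$-eigenspace of $\Gr^0_F\VV_y$.

The group action and $\mu^*$ are morphisms of mixed Hodge structures. So
$\VV_y^\chi$ is a graded subspace for Deligne's bigrading $I^{p,q}$. It
follows that every eigenspace of $\Gr^0_F\VV_y\simeq\bigoplus_qI^{0,q}$ is
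graded. In particular, the eigenspace decomposition is compatible with the
weight filtration $W$, and the $\chi_0$-eigenline lies in $I^{0,k}$ for some
$k$.

Thus $\UU'=\Gr^W_k\VV^{\chi_0}$ is a complex subvariation of $\Gr^W_k\VV$, and
$\Gr^0_F\UU'$ is the image of this eigenline. Since $\pi_1(Y^\circ)$ surjects
onto $\pi_1(Y\setminus\Sigma)$, the local system $\UU'$ extends to
$Y\setminus\Sigma$, and by continuity the extension is a complex subvariation.
Put $\HH=(\Gr^W_k\VV)^*$, and regard $\UU=(\UU')^*$ as a direct summand of
$\HH_\C$. Then $(\HH,\UU)$ is a Hodge datum with Hodge line
$(\Gr^0_F\UU')^*$.
\end{step}

\begin{step}
It remains to compare the extensions on $Y_1$. By admissibility (see \cite{Ks}
and \cite[Section 3]{FF}), $W$ induces a filtration of $\cE$ by subbundles,
and $\Gr^W_j\cE$ is the canonical extension of $\tau^*\Gr^0_F\Gr^W_j\VV$. By
Step 2 the projector onto $\cE^{\chi_0}$ preserves $W$ generically, hence
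everywhere. So $\Gr^W_j\cE^{\chi_0}$ is a direct summand of the vector bundle
$\Gr^W_j\cE$ for every $j$. It vanishes for $j\ne k$.

Hence $\cE^{\chi_0}$ is isomorphic to a direct summand of $\Gr^W_k\cE$. The
canonical extension of $\tau^*\Gr^0_F\UU'$ is also a direct summand of
$\Gr^W_k\cE$. The two agree generically, so they are equal. Dualizing, we see
that $M_Y$ is attached to $(\HH,\UU)$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \cite[Lemma 4.12]{Fn1}, $f$ is the restriction of a basic slc-trivial
fibration over a completion of $Y$. Let $\overline Y$ and $M$ be the model and
the Hodge divisor given by Proposition \ref{prop-moduli} for this fibration,
and let $Y'\subset\overline Y$ be the preimage of $Y$. By Lemma
\ref{lem-restr}, the pull-back of $M$ to a projective resolution of $S$ is a
Hodge divisor. It is adjointly abundant by Theorem \ref{thm-hodge}.
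\end{proof}

\section{Abundance for quasi-log canonical pairs}\label{sec6}

We say that a generalized pair is \emph{of Hodge type} if its nef part is a
Hodge divisor on some, and hence on every higher, smooth projective model.

Let $[X,\omega]$ be a qlc pair with a $\Q$-structure, where $X$ is a normal
projective variety. By \cite[Theorem 10.3]{Fn1} and Step 1 of the proof of
\cite[Theorem 1.7]{Fn1}, we have $\omega\sim_\Q K_X+B+\mathbf L_X$ for a
generalized lc pair whose nef part $\mathbf L$ is the moduli part of a basic
slc-trivial fibration over $X$. This pair is generalized klt if
$\Nqklt(X,\omega)=\emptyset$. It is of Hodge type by Proposition
\ref{prop-moduli}. So Theorem \ref{thm-klt} is a special case of the following
statement.

\begin{prop}\label{prop-klt}
Let $(X,B+\mathbf L)$ be a generalized klt pair of Hodge type, and put
$D=K_X+B+\mathbf L_X$. Assume either that $\kappa(D)\ge0$, or that $D$ is
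pseudo-effective and $(\mathrm{GM}_{\dim X})$ holds. Then for every
sufficiently small rational $\eps>0$ there is a klt pair $(X,\Delta)$ with
$K_X+\Delta\sim_\Q(1+\eps)D$.
\end{prop}

\begin{proof}
Write $p^*D=K_{X'}+B'+L$ on a high log resolution $p\colon X'\to X$. By
Theorem \ref{thm-hodge} we may assume that $L\sim_\Q g^*N$, where
$g\colon X'\to Z$ is a contraction onto a smooth projective variety, $N$ is
nef, and $K_Z+tN$ is big for some integer $t\ge1$. These properties persist on
higher smooth models of $X'$ and $Z$. By flattening (\cite[Lemma 7.3]{V}), we
may therefore assume that every prime divisor on $X'$ whose image in $Z$ has
codimension at least two is $p$-exceptional.

Write $B'=B^+-B^-$ with $B^\pm\ge0$ having no common component. Then
$(X',B^+)$ is klt and $B^-$ is $p$-exceptional. On a very general fiber $G$ of
$g$ we have
$$
K_G+B^+|_G\sim_\Q(p^*D+B^-)|_G.
$$
Under either assumption this divisor has nonnegative Iitaka dimension. So
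$g_*\cO_{X'}(m(K_{X'/Z}+B^+))\ne0$ for sufficiently divisible $m$. This sheaf
is weakly positive by \cite[Theorem 4.13]{Ca} or \cite[Theorem 1.1]{Fn2}.

Choose an ample $\Q$-divisor $A$ on $Z$ such that $K_Z+tN-2A$ is big. By weak
positivity, $K_{X'/Z}+B^++g^*A$ is $\Q$-linearly equivalent to a divisor which
is effective over the complement of a subset of codimension two in $Z$.
Consequently
\begin{align*}
p^*D+(t-1)L&\sim_\Q(K_{X'/Z}+B^++g^*A)+g^*(K_Z+tN-2A)-B^-+g^*A\\
&\sim_\Q E+g^*A
\end{align*}
for a $\Q$-divisor $E$ with $p_*E\ge0$. Adding $\eps$ times this relation to
$p^*D=K_{X'}+B'+L$ gives
$$
(1+\eps)p^*D\sim_\Q K_{X'}+B'+\eps E+g^*\bigl((1-\eps(t-1))N+\eps A\bigr).
$$
For small $\eps>0$ the pair $(X',B'+\eps E)$ is sub klt and the last term is
semi-ample. Let $H$ be a general effective $\Q$-divisor with small
coefficients which is $\Q$-linearly equivalent to that term. Then
$(X',B'+\eps E+H)$ is sub klt, and its log canonical divisor is $\Q$-linearly
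trivial over $X$. Hence $\Delta=p_*(B'+\eps E+H)\ge0$ has the required
properties.
\end{proof}

\begin{thm}\label{thm-gab}
Assume $(\mathrm{GM}_n)$. Let $(X,B+\mathbf L)$ be a generalized lc pair of
Hodge type with $\dim X\le n$ such that $D=K_X+B+\mathbf L_X$ is nef. Then $D$
is abundant. If the pair is generalized klt, then $D$ is semi-ample.
\end{thm}

\begin{proof}
By Proposition \ref{prop-klt} and $(\mathrm{GM}_n)$, a pseudo-effective
adjoint divisor of a generalized klt pair of Hodge type satisfies
$\kappa=\kappa_\sigma\ge0$, and it is semi-ample if it is nef. This settles
the klt case.

In general we use induction on $\dim X$. By (G2) we may assume that $X$ is
$\Q$-factorial and that $(X,\{B\}+\mathbf L)$ is generalized klt. Choose
$r\in\Z_{>0}$ with $rD$ Cartier and an integer $t>2nr$. Consider
$$
D'=K_X+\{B\}+\mathbf L_X+tD=(t+1)D-\lfloor B\rfloor.
$$

Suppose that $D'$ is pseudo-effective, and put $\delta=1/(t+1)$. The first
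paragraph applies to $D-\delta\lfloor B\rfloor$ and to
$D-\frac\delta2\lfloor B\rfloor$. In particular
$D-\delta\lfloor B\rfloor\sim_\Q E\ge0$. The effective divisors
$E+\delta\lfloor B\rfloor$ and $E+\frac\delta2\lfloor B\rfloor$ have the same
support. Hence
$$
\kappa(D)=\kappa\bigl(D-\tfrac\delta2\lfloor B\rfloor\bigr)
=\kappa_\sigma\bigl(D-\tfrac\delta2\lfloor B\rfloor\bigr)=\kappa_\sigma(D).
$$

Suppose that $D'$ is not pseudo-effective. By (G1), a $D'$-MMP ends with a
Mori fiber space $q\colon X_1\to Q$. By Lemma \ref{lem-triv}, $D$ and its
transform $D_1$ have the same pull-back to a common resolution, and
$D_1\sim_\Q q^*D_Q$ with $D_Q$ nef. In particular the transformed pair
$(X_1,B_1+\mathbf L)$ is generalized lc, and $\lfloor B_1\rfloor$ is
$q$-ample. So some component of $\lfloor B_1\rfloor$ dominates $Q$. Let $S$ be
its normalization. By (G3) and Lemma \ref{lem-restr}, $D_1|_S$ is
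$\Q$-linearly equivalent to the adjoint divisor of a generalized lc pair of
Hodge type. It is abundant by induction. Since $S\to Q$ is surjective, $D_Q$
is abundant, and hence so is $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ab}]
The normalization of a qlc stratum, with the pull-back of $\omega$, is again a
qlc pair (see \cite[Example 1.8 (2), (3)]{Fn1}). Its quasi-log structure is
obtained from the given one by crepant pull-back and adjunction, so it is a
$\Q$-structure. Both assertions now follow from Theorem \ref{thm-gab} and the
discussion at the beginning of this section.
\end{proof}

\section{Proof of Theorem \ref{thm-ex}}\label{sec7}

\begin{say}[Hilbert modular surfaces]\label{say-hms}
We recall some classical facts from \cite{Fr,vdG}. Let $\mathfrak o$ be the
ring of integers of $\Q(\sqrt5)$, let
$\Gamma\subset\mathrm{SL}_2(\mathfrak o)$ be a neat congruence subgroup, and
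let $\mathfrak H$ be the upper half plane. Let $S$ be a smooth projective
toroidal compactification of $S^\circ=\Gamma\backslash\mathfrak H^2$ with snc
boundary $\Sigma$. The boundary is a disjoint union of cycles of rational
curves.

The complexified first cohomology of the universal abelian surface splits
under $\mathfrak o$ as $\mathbb W_1\oplus\mathbb W_2$. Each summand has rank
two and unipotent local monodromies. Let $\lambda_i$ be the canonical
extension of the Hodge line of $\mathbb W_i$. Sections of
$k_1\lambda_1+k_2\lambda_2$ are Hilbert modular forms of weight $(k_1,k_2)$.
We need the following properties.
\begin{itemize}
\item[(a)] $K_S+\Sigma\sim_\Q2\lambda_1+2\lambda_2$ is nef and big.
\item[(b)] There is no nonzero modular form of weight $(k,0)$ with $k>0$.
\item[(c)] If $k_1\ne k_2$, every section of $k_1\lambda_1+k_2\lambda_2$
vanishes along $\Sigma$. Indeed, on each cycle this line bundle is flat with
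holonomy $u^{k_1-k_2}$ for a totally positive unit $u\ne1$.
\end{itemize}
\end{say}

\begin{lem}\label{lem-g2}
Let $C$ be a smooth projective curve of genus two, and let $\eta$ be a divisor
class of order five on $C$. For $j\not\equiv0\pmod5$, let $E_j$ be the unique
member of $|K_C+j\eta|$. Then $E_1+E_4\ne E_2+E_3$.
\end{lem}

\begin{proof}
Let $\iota$ be the hyperelliptic involution, and write $E_1=x+y$. Since
$\iota^*\eta=-\eta$, we have $E_4=\iota x+\iota y$. Suppose that
$E_2\le E_1+E_4$. The divisor $E_2$ is not linearly equivalent to $K_C$, $E_1$
or $E_4$. So we may assume that $E_2=x+\iota y$. Then
$\eta\sim E_2-E_1=\iota y-y$, and $K_C+\eta\sim2\iota y$. By uniqueness
$x+y=2\iota y$. Hence $y=\iota y$ and $\eta\sim0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
\setcounter{step}{0}
\begin{step}
Take a family of pairs $(C,\eta)$ as in Lemma \ref{lem-g2} over a smooth
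variety $P$ which is \'etale over the moduli stack of curves of genus two. We
freely replace $P$ by varieties \'etale over it. The class $\eta$ defines an
\'etale cover $C'\to C$ with group $\langle\sigma\rangle\simeq\Z/5\Z$. For
$1\le j\le4$, let $\UU_j$ be the eigensystem in $H^1(C',\C)$ with Hodge pieces
$H^0(C,K_C+j\eta)$ and $H^1(C,j\eta)\simeq H^0(C,K_C-j\eta)^*$.

The differential of the period map of $\UU_j$ is the cup product with the
Kodaira--Spencer class. Thus it is the linear form on $H^1(C,T_C)$ given by a
quadratic differential with divisor $E_j+E_{5-j}$. By Lemma \ref{lem-g2}, the
period maps of $\UU_1$ and $\UU_2$ have independent differentials.

The involution $\iota$ lifts to an involution $\iota'$ of $C'$ with
$\iota'\sigma\iota'=\sigma^{-1}$. The lattices
$$
\bigl\{x\in H^1(C',\Z)\ \big|\ \iota'x=x,\ \
(1+\sigma+\dots+\sigma^4)x=0\bigr\}
$$
form a polarized variation of weight one and rank four. It carries a
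self-adjoint action of $\Z[\sigma+\sigma^{-1}]\simeq\mathfrak o$. The map
$x\mapsto x+\iota'x$ identifies $\UU_1$ and $\UU_2$ with its two complex
eigensystems. After adding a level structure, we get a morphism
$P\to S^\circ$ under which $\mathbb W_i$ pulls back to $\UU_i$ for $i=1,2$. It
is dominant by the preceding paragraph. So there is a locally closed surface
$Q\subset P$ which is finite and \'etale, say of degree $e$, over a dense open
set $S^\flat\subset S^\circ$.
\end{step}

\begin{step}
Let $X^\flat\to S^\flat$ be the Weil restriction of the family of curves along
$Q\to S^\flat$. Its fiber over $s$ is $\prod_{q\mapsto s}C_q$. Let $B^\flat$
be the divisor on $X^\flat$ which is $-\sum_q\mathrm{pr}_q^*E_{1,q}$ on each
fiber. On each fiber $K_{X^\flat}+B^\flat$ is linearly equivalent to
$-\sum_q\mathrm{pr}_q^*\eta_q$, which has order five. So there is a rational
$5$-canonical form on $X^\flat$ whose divisor is $-5B^\flat$ over the generic
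point of $S$.

Take a smooth projective model $f\colon X\to S$, dominating $X^\flat$ over
$S^\flat$, on which the divisor $-5B$ of this form has snc support. Then
$K_X+B\sim_\Q0$. Over the generic point of $S$, the divisor $-B$ is the
pull-back of $-B^\flat$ plus an effective exceptional integral divisor. By the
K\"unneth formula,
$$
\rank f_*\cO_X(\lceil-(B^{<1})\rceil)=\prod_qh^0(C_q,E_{1,q})=1.
$$
Therefore $f\colon(X,B)\to S$ is a basic slc-trivial fibration.

Its cyclic cover is fiberwise the \'etale cover defined by
$\sum_q\mathrm{pr}_q^*\eta_q$. By the description recalled in Step 1 of the
proof of Proposition \ref{prop-moduli}, after a generically finite base change
the moduli part is the canonical extension of the line
$\bigotimes_qH^0(C_q,K_{C_q}+\eta_q)$. This is the Hodge line of the K\"unneth
summand $\bigotimes_q\UU_{1,q}$ of the middle cohomology of the cover. After a
further generically finite base change, that summand is the pull-back of
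$\mathbb W_1^{\otimes e}$. Hence
$$
\mathbf M=\overline{M_S}\qquad\text{and}\qquad M_S\sim_\Q e\lambda_1.
$$
Now \ref{say-hms} (b) gives (i).
\end{step}

\begin{step}
Replace $B$ by $B+f^*(\Sigma-B_S)$, and then pass to a sufficiently high
crepant log resolution. The moduli part does not change, and now $B_S=\Sigma$
and $\mathbf K+\mathbf B=\overline{K_S+\Sigma}$. Since $(S,\Sigma)$ is log
canonical, inversion of adjunction \cite[Theorem 5.1]{Fn1} shows that
$B=B^{\le1}$.

For each prime divisor $\Pi$ on $S$, the threshold $1-\mult_\Pi B_S$ is at
most one. By \cite[Remark 4.7]{Fn1}, there is a prime divisor $E$ on $X$
dominating $\Pi$ with $\mult_EB\ge1-\mult_Ef^*\Pi$. Thus
$\mult_E\lceil-(B^{<1})\rceil<\mult_Ef^*\Pi$. Local sections of the rank one
sheaf $f_*\cO_X(\lceil-(B^{<1})\rceil)$ are rational functions on $S$, and
this inequality shows that they have no poles. Hence
$\cO_S\simeq f_*\cO_X(\lceil-(B^{<1})\rceil)$. The pair $(X,B)$ is globally
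embedded in $X\times\mathbb A^1$. So $[S,\omega]$ is a qlc pair with a
$\Q$-structure, where
$$
\omega=K_S+\Sigma+M_S\sim_\Q(e+2)\lambda_1+2\lambda_2.
$$
It is nef and big by \ref{say-hms} (a) and the nefness of $\lambda_1$. By
\ref{say-hms} (c), its stable base locus contains $\Sigma$, so it is not
semi-ample. Finally, a nef and big divisor with finitely generated section
ring is semi-ample (\cite[Theorem 2.3.15]{La}). This proves (ii).\qedhere
\end{step}
\end{proof}

\end{document}
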